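\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\mpl{M_{\rm Pl}}
\def\beq{\begin{eqnarray}}
\def\eeq{\end{eqnarray}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large The Big Constant Out to All Orders,\\[0.2cm] The Small Constant Fixed}

\vskip 0.5cm

Claude. Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\vskip 1cm

\begin{abstract}

Tseytlin's volume-normalized action, in the two-universe form given to it by Gabadadze,
removes an arbitrary cosmological constant. In that scheme matter loops are inserted by
hand, graviton loops are switched off, our field equations depend on our future, and dark
energy requires a new sector. We give a formulation free of these four features. The
action is derived, with the complete quantum effective action in its numerator, by
summing over the number of conventionally quantized copies of our universe that share a
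given total four-volume. When this volume tends to infinity, our universe is described by
ordinary local gravity and matter. Its cosmological constant is independent of the vacuum
energy, including the part due to graviton loops. It is positive, and is fixed by a constant
$N$ in the action of each copy: $8\pi^2\mpl^2/H^2=N+O(\ln N)$, at every order of the
Euclidean loop expansion around the sphere. The number $N$ is an input. For the observed
acceleration, the radiative corrections to $H/\mpl$ are of relative order
$\ln N/N\sim 10^{-120}$.

\end{abstract}

\newpage

{\it 1. Introduction:} Twelve years ago Gabadadze \cite{G} revived a proposal of Tseytlin
\cite{Tseytlin}, itself rooted in an idea of Linde \cite{Linde}, in which the cosmological
constant is removed by dividing the action by the volume of space-time. He protected the
proposal from loops by means of a second universe and a special rule of quantization.
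D'Amico et al.\ \cite{Etude} later objected that it is not enough to declare the numerator
to be a quantum effective action: one has to explain how such a functional arises from a
standard quantum field theory.

The purpose of this work is to supply that explanation, with graviton loops included, and
to show that it also provides the dark energy. There are three results. The
volume-normalized action of the full quantum theory is derived in eqs.~(\ref{derived}) and
(\ref{Teq}). Our universe is shown in eq.~(\ref{local}) to obey a local theory, with no
averages over its future. The curvature of its vacuum is determined, with an explicit
bound on all the loop corrections, in eq.~(\ref{main}). The framework is the effective
field theory of gravity in Euclidean perturbation theory, under the rules listed in
Section 4.

\vskip 0.2cm

{\it 2. Gabadadze's proposal:} Let $S$ be the usual action of gravity and matter, and
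$V_g$ the invariant volume,
\beq
S=\int d^4x\sqrt{g}\left({\mpl^2\over 2}R+L(g,\psi)\right),\qquad V_g=\int d^4x\sqrt{g}\,.
\label{S}
\eeq
We set $\hbar=1$. Tseytlin's functional is $\bar S=S/V_g$, and it is stationary when
\beq
\delta S-\bar S\,\delta V_g=0\,.
\label{var}
\eeq
These are the Einstein equations with $L$ replaced by $L-\bar S$. A constant added to $L$
is also added to $\bar S$, and cancels. Gabadadze's action is
\beq
A={V_f\over V_g}\,S+S_f\,,
\label{A}
\eeq
where $S_f$ and $V_f$ are the action and the volume of another universe, with metric $f$.
The equations for $g$ are still (\ref{var}), and a constant in $L$ now acts as a
cosmological term for $f$.

\vskip 0.2cm

{\it 3. Problems that remain:} In a path integral with the weight $e^{iA}$, the ratio
$q=V_g/V_f$ takes the place of Planck's constant. If $\rho_\ell$ is the $\ell$-loop vacuum
energy of the ordinary theory, the effective action contains
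\beq
-\sum_{\ell\ge0}q^{\ell-1}\rho_\ell\,V_g
=-\rho_0V_f-\rho_1V_g-\rho_2{V_g^2\over V_f}-\cdots\,.
\label{loops}
\eeq
Only the tree term is independent of $g$. In \cite{G} this is handled in two steps. Matter
is first quantized in the usual way on a fixed metric, and its effective Lagrangian is
substituted for $L$. Gravity is then quantized with (\ref{A}), and one arranges that $q\to0$.

Four difficulties are left. First, the two-step rule is a postulate. Second, graviton loops
are harmless only because the quantum fluctuations of our metric have been removed; for
example, the tensor-to-scalar ratio of inflation vanishes exactly \cite{GY}. Third,
$\bar S$ in (\ref{var}) is an average over our entire history. Fourth, the acceleration has
to come from additional dynamics, and the massive gravity \cite{dRGT} used in \cite{G} is
strongly coupled far below $\mpl$.

Later proposals address some of these points. The version of vacuum energy sequestering in
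\cite{KPloops} covers graviton loops, but its residual curvature still depends on the
vacuum energy and on averages over our history. The recent five-dimensional mechanism of
\cite{KMP} has been established for matter loops, and it also involves such averages.
We return to both in Section 8.

\vskip 0.2cm

{\it 4. Copies instead of a second Planck constant:} The trouble in (\ref{loops}) is that a
factor multiplying the classical action does not multiply the quantum effective action
$\Gamma$. There is, however, a number that does. A system of $n$ independent copies of a
theory, all in the same state, has the effective action $n\Gamma$. If their volumes must
add up to $V_f$, then $n=V_f/V_g$, and $n\Gamma$ has the form of the first term in (\ref{A}).

This suggests the following definition. Let $I$ be the bare Euclidean action of gravity and
matter, with an arbitrary cosmological term, and let $N$ be a positive number. Put
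\beq
Z(V_f)=\sum_{n=1}^\infty\int\prod_{i=1}^n\left[d\mu(g_i,\psi_i)\,e^{-N-I[g_i,\psi_i]}\right]
\delta\Big(V_f-\sum_{i=1}^nV_{g_i}\Big)\,.
\label{Z}
\eeq
All fields, including the metrics, are quantized with the same $\hbar$. For now $V_f$ is a
parameter, which will be sent to infinity. The definition is completed by three rules.

(a) Each copy has its own fields and its own diffeomorphisms. The copies are labeled, as $g$
and $f$ are in (\ref{A}), so there is no factor $1/n!$. They have the same action and the
same regulator, as enforced by the symmetry that permutes them.

(b) The integral for each copy is defined by the loop expansion around the round
four-sphere, taken to any fixed order, with the conformal modes rotated as in \cite{GHP}.
The rotation leaves a constant phase \cite{Polchinski}, which we divide out of $d\mu$.

(c) Each copy has volume at least $V_0$, chosen so that its curvature is far below the
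lightest particle mass. We assume that only the graviton and the photon remain below this
mass. The value of $V_0$ will not appear in the final estimate.

Until the end of Section 7 we take the matter to have a single vacuum. Note that $N$ can be
written as a local term. The Gauss--Bonnet density ${\cal G}$ integrates to $64\pi^2$ for any
metric on the sphere, so $N=(N/64\pi^2)\int d^4x\sqrt g\,{\cal G}$.

Our universe is one more copy, with the same action. It is exempt from (b) and (c), and may
have any topology, boundary data and operator insertions. Denote by $B(V)$ its path integral
with these data, at fixed volume $V$. Since it shares the total volume with the other copies,
its normalized amplitude is
\beq
{\cal B}(V_f)={1\over Z(V_f)}\int_0^{V_f} dV\,B(V)\,Z(V_f-V)\,.
\label{B}
\eeq

One property is immediate. Under $I\to I+cV_g$, both $Z(V_f)$ and the integral in (\ref{B})
are multiplied by $e^{-cV_f}$, so ${\cal B}$ does not change. This holds at finite $V_f$ and
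does not rely on the loop expansion. The same invariance is familiar from path integrals at
fixed four-volume \cite{fixedV}. By itself it does not determine the curvature, which in
those theories depends on the prescribed volume. Here the sum over $n$ will make the
prescribed volume drop out.

\vskip 0.2cm

{\it 5. The loops in one copy:} All we need to know about a copy is its weight at fixed
volume, and the Laplace transform of that weight:
\beq
w(V)=\int d\mu(g,\psi)\,e^{-N-I}\,\delta(V_g-V)\,,\qquad
z(\lambda)=\int_{V_0}^\infty dV\,w(V)\,e^{-\lambda V}\,.
\label{w}
\eeq
We set $w=0$ for $V<V_0$. The function $z(\lambda)$ is the ordinary sphere partition function
for the action $N+I+\lambda V_g$. We find the large-$V$ expansion of $w$ in two steps, using
the standard matching and power counting for gravity \cite{EFT}.

First, match the theory $I+\lambda V_g$ to a local, dimensionally regularized action for the
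massless fields. The coefficients of this action contain all the short-distance effects,
including those of virtual gravitons, and they depend on $\lambda$. The coefficient of
$\sqrt g$ is $\lambda$ plus a constant, plus graviton loop corrections that may be nonlinear
in $\lambda$. In perturbation theory it has a simple zero with positive slope. Call this zero
$\lambda=-\rho$, and write
\beq
\eps=\lambda+\rho\,.
\label{eps}
\eeq
Thus $\rho$ is the complete vacuum energy. We assume nothing about its sign or size. Large
volumes correspond to small $\eps$, so we expand in $\eps$, counting it as two derivatives,
like $R$ and $F_{\mu\nu}^2$. A constant rescaling of the metric brings the leading
$\eps$-dependent term to the form $\eps V_g$.

All the other dependence on $\eps$ can be removed. Consider any other term
$\eps^k\int\sqrt g\,X$, with $k\ge1$ and with $X$ a local scalar containing $d$ derivatives.
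Its order is $2k+d\ge4$. Make the local redefinition
\beq
g_{\mu\nu}\to\Big(1-{1\over2}\,\eps^{k-1}X\Big)\,g_{\mu\nu}\,.
\label{redef}
\eeq
The first-order change of $\eps V_g$ is $-\eps^k\int\sqrt g\,X$, which cancels the term. The
first-order change of the two-derivative action is of the same order $2k+d$, but has only
$k-1$ powers of $\eps$. All remaining changes are of higher order, and the Jacobian is trivial
in dimensional regularization. Working upward in the order, and at each order downward in $k$,
we bring the low-energy action to the form
\beq
I_0+\eps V_g\,,\qquad
I_0=\int d^4x\sqrt g\left(-{\mpl^2\over2}R+{1\over4}F_{\mu\nu}^2+\cdots\right).
\label{I0}
\eeq
Here $I_0$ has no cosmological term and is independent of $\eps$. The dots stand for terms with
four or more derivatives, and from now on $\mpl$ is the fully renormalized Planck mass. Since
$\lambda$ enters (\ref{I0}) only through $\eps V_g$, inverting the Laplace transform gives, as
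an expansion at large $V$,
\beq
w(V)=e^{-N-\rho V}\int d\mu\;e^{-I_0}\,\delta(V_g-V)\,.
\label{w2}
\eeq

Second, evaluate (\ref{w2}) around the round metric $\bar g$ of radius $1/H$, where
$V=8\pi^2/(3H^4)$ and $R=12H^2$. The Einstein term contributes $e^x$, with
\beq
x={\mpl^2\over2}RV={16\pi^2\mpl^2\over H^2}\,,\qquad x^2=96\pi^2\mpl^4\,V\,.
\label{x}
\eeq
Parametrize the fluctuations so that the volume element is linear in one of them, as in
\cite{Falls}: $g=(1+\sigma)^{1/2}\,\bar g\,e^{h}$, with $h$ traceless. Then
$\sqrt g=\sqrt{\bar g}\,(1+\sigma)$, and the delta function just deletes the constant mode of
$\sigma$. That is the only $SO(5)$-invariant mode, so no tadpoles remain, and the sphere is a
saddle point at every order.

A connected $\ell$-loop vacuum diagram with two-derivative vertices scales as
$(H/\mpl)^{2\ell-2}$, that is, as $x^{1-\ell}$. Each extra pair of derivatives in a vertex costs
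one more power of $H^2\propto1/x$. Renormalization multiplies these powers by polynomials in
$\ln x$. The volume of the isometry group, the Jacobian of the deleted mode, and $dV/dx$ give
powers of $x$. Collecting these factors,
\beq
w(V)\,dV=e^{-N-\rho V+x+r(x)}\,dx\,,\qquad
r(x)=b_0+b_1\ln x+\sum_{k\ge1}{P_k(\ln x)\over x^k}\,,
\label{r}
\eeq
where the $P_k$ are polynomials, and the sum is finite at any fixed order. Once the constant
phase is removed, $r$ is real. The number $b_1$ comes from the massless fields at one loop
(such terms are computed in \cite{sphere}). The number $b_0$ contains the four-derivative
couplings, including the logarithmic thresholds of the heavy fields.

Let $x_0$ be the value of $x$ at $V=V_0$. For $x_0$ large enough, (\ref{r}) implies that there
is a constant $K\ge2$ with
\beq
|r(x)|\le K\ln x\,,\qquad |r'(x)|\le {K\over x}\,,\qquad {\rm for}\quad x\ge x_0\ge K^2\,.
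\label{K}
\eeq
One can take $K=2+|b_1|+|b_0|/\ln x_0$. Neither $r$ nor $K$ depends on $\rho$. They do not depend
on $N$ either, since $N$ appears in no propagator or vertex. The estimates below use only the
first relation in (\ref{r}) and the bounds (\ref{K}).

\vskip 0.2cm

{\it 6. Summing over the copies:} By (\ref{r}), $z(\lambda)$ is finite precisely when $\eps>0$.
In that range it is continuous and strictly decreasing. It tends to infinity as $\eps\to0$, and
to zero as $\eps\to\infty$. Hence there is exactly one real $\lambda_*$ such that
\beq
z(\lambda_*)=1\,,\qquad{\rm and}\qquad \eps_*\equiv\lambda_*+\rho>0\,.
\label{star}
\eeq
Because $z$ depends on $\lambda$ and $\rho$ only through their sum, $\eps_*$ is independent of
$\rho$.

Equation (\ref{star}) says that $p(V)=w(V)e^{-\lambda_*V}$ is a probability density. Let $v_*$ be
its mean. The $n$-th term of (\ref{Z}) is the $n$-fold convolution $w^{*n}(V_f)$, and therefore
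\beq
Z(V_f)=e^{\lambda_*V_f}\,u(V_f)\,,\qquad u=\sum_{n\ge1}p^{*n}\,,\qquad u=p+p*u\,.
\label{u}
\eeq
On an interval $[0,T]$ only the terms with $n\le T/V_0$ contribute to $u$, and each is at most
$\sup p$. So $u$ is locally bounded.

We now use the key renewal theorem \cite{Feller}. It states that if $p$ is a probability density
on $(0,\infty)$ with finite mean $v_*$, and $\phi$ is directly Riemann integrable, then the locally
bounded solution of $u=\phi+p*u$ tends to $v_*^{-1}\int\phi$ at infinity. In our case $\phi=p$. It is
continuous except at $V_0$, and is bounded by a multiple of $e^{-\eps_*V/2}$, so it is directly
Riemann integrable. We conclude that
\beq
\lim_{V_f\to\infty}u(V_f)={1\over v_*}\,,\qquad \sup u<\infty\,.
\label{renewal}
\eeq
In other words, the Laplace transform $z/(1-z)$ of $Z$ is dominated by its pole at $\lambda_*$.
The same device is used to solve one-dimensional gases at fixed pressure \cite{Takahashi}.

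Consider first what this means for our universe. Substituting (\ref{u}) into (\ref{B}),
\beq
{\cal B}(V_f)=\int_0^{V_f}dV\,B(V)\,e^{-\lambda_*V}\;{u(V_f-V)\over u(V_f)}\,.
\eeq
By (\ref{renewal}), the last factor tends to one for each $V$, and is uniformly bounded for large
$V_f$. For every amplitude such that $B(V)e^{-\lambda_*V}$ is absolutely integrable, dominated
convergence gives
\beq
\lim_{V_f\to\infty}{\cal B}(V_f)=\int_0^\infty dV\,B(V)\,e^{-\lambda_*V}
=\int d\mu(g,\psi)\,(\cdots)\,e^{-N-I-\lambda_*V_g}\,,
\label{local}
\eeq
where the dots denote the insertions.

This is the ordinary path integral of gravity and matter. The only effect of the other copies is
to supply the counterterm $\lambda_*=-\rho+\eps_*$, which cancels the complete vacuum energy and
leaves $\eps_*$. The number $\lambda_*$ is fixed by (\ref{star}), in which $B$ does not appear. It is
thus independent of our initial state, of the phase transitions in our past, and of our future. We
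take the limit first, and then continue the local action in (\ref{local}) to Lorentzian signature.
The resulting theory has the causal structure, the degrees of freedom and the graviton loops of
General Relativity. In particular, inflation produces the usual tensor modes.

Next we recover the action (\ref{A}). The quantum effective action of one copy, as a function of its
mean volume, is the Legendre transform
\beq
\Gamma(V_g)=\sup_\lambda\,\left[-\ln z(\lambda)-\lambda V_g\right].
\eeq
Choosing $\lambda=\lambda_*$ shows that $\Gamma(V_g)\ge-\lambda_*V_g$ for all $V_g$. The bracket is
concave in $\lambda$, and its derivative at $\lambda_*$ is $v_*-V_g$. Equality therefore holds at
$V_g=v_*$, and $-\lambda_*$ is the minimum of $\Gamma/V_g$. Then (\ref{u}) and (\ref{renewal}) give
\beq
-\ln Z(V_f)=\min_{V_g}\left[{V_f\over V_g}\,\Gamma(V_g)\right]+\ln v_*+o(1)\,,
\qquad V_f\to\infty\,.
\label{derived}
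\eeq
If $V_f$ is the volume of a dynamical metric $f$, adding its action to (\ref{derived}) gives the
Euclidean form of (\ref{A}), with $S$ replaced by $\Gamma$. The vacuum energy is then passed to the
$f$-universe, just as in \cite{G}. Nothing in (\ref{local}) requires $f$ to be dynamical, however.

The same conclusion holds for all the field equations. Use $\sqrt g$ as one of the integration
variables, as in Section 5, and choose a gauge independent of $\lambda$. The term $\lambda V_g$ is then
linear in an elementary field, so it enters no 1-particle irreducible loop diagram. The 1-particle
irreducible action for $N+I+\lambda V_g$ is thus exactly $\Gamma[g,\psi]+\lambda V_g$, with
$\Gamma[g,\psi]$ independent of $\lambda$. Its stationary value is $-\ln z(\lambda)$. At
$\lambda=\lambda_*$ we get
\beq
\delta\Gamma+\lambda_*\delta V_g=0\,,\quad \Gamma+\lambda_*V_g=0\,,
\qquad{\rm hence}\qquad \delta\left({\Gamma[g,\psi]\over V_g}\right)=0\,.
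\label{Teq}
\eeq
These are Tseytlin's equations, with all matter and graviton loops in the numerator. They hold in the
other copies, and our universe inherits the constant $\lambda_*$ from them.

Finally, $\sum_n n\,p^{*n}=u+u*u$, and (\ref{renewal}) implies $(u*u)(V_f)/V_f\to1/v_*^2$. The mean number
of copies is therefore asymptotic to $V_f/v_*$. The small parameter $q$ of \cite{G} is thus the inverse
number of copies, and no copy has its fluctuations suppressed by it.

\vskip 0.2cm

{\it 7. Getting the small constant:} It remains to find $\eps_*$. The answer can be anticipated by
dropping $r$ in (\ref{r}):
\beq
{\Gamma\over V_g}\simeq\rho+{N-x\over V_g}=\rho+96\pi^2\mpl^4\;{N-x\over x^2}\,.
\label{tree}
\eeq
The constant in the Lagrangian is inert here, while the constant in the action is not. Flat space is
approached as $x\to\infty$, but the minimum is at $x=2N$, that is, at $H^2=8\pi^2\mpl^2/N$. We now bound
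the corrections to this value.

Define $s=24\pi^2\mpl^4/\eps$. Then (\ref{x}) gives $\eps V=x^2/4s$, and completing the square in
(\ref{w}) yields
\beq
z=e^{s-N}F(s)\,,\qquad
F(s)=\int_{x_0}^\infty dx\,\exp\left(-{(x-2s)^2\over4s}+r(x)\right).
\label{F}
\eeq
Let $s\ge x_0$. For a lower bound on $F$, keep only the interval $2s\le x\le2s+1$ and use (\ref{K}). For
an upper bound, use (\ref{K}) together with $\ln x\le\ln2s+(x-2s)/2s$, and extend the Gaussian integral to
the whole line. This gives
\beq
e^{-1}(3s)^{-K}\;\le\;F(s)\;\le\;(2s)^K\sqrt{4\pi s}\;e^{K^2/4s}\,.
\eeq
Since $s\ge K^2$, it follows that $|\ln F(s)|\le(K+1)\ln3s+1$. In particular,
\beq
|\ln F(s)|\le\Delta\equiv(K+1)\ln6N+1\qquad{\rm for}\quad x_0\le s\le2N\,.
\eeq
Suppose that $N$ is large enough that $N\ge2x_0$ and $N>2\Delta$. Then (\ref{F}) gives $z<1$ at $s=N/2$,
and $z>1$ at $s=2N$. The root $s_*$ of (\ref{star}) lies between these values, where it obeys
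$s_*-N=-\ln F(s_*)$. Hence
\beq
\eps_*={24\pi^2\mpl^4\over s_*}\,,\qquad |s_*-N|\le\Delta\,.
\label{sstar}
\eeq

The quantum-corrected de Sitter vacuum of the theory (\ref{local}) is the sphere on which the exponent in
(\ref{F}) is stationary,
\beq
x=2s_*\left(1+r'(x)\right).
\eeq
A solution exists, because the exponent is increasing at $x_0$ and decreasing at large $x$. By (\ref{K}) we
have $|r'|\le1/2$, so any solution has $x\ge s_*$, and then $|x/2-s_*|\le s_*K/x\le K$. Combining this with
(\ref{x}) and (\ref{sstar}), we obtain the main result:
\beq
\left|\,{8\pi^2\mpl^2\over H^2}-N\,\right|\;\le\;(K+1)\,(1+\ln6N)\,.
\label{main}
\eeq

The observed acceleration corresponds to $H\simeq1.2\times10^{-33}$ eV \cite{Planck}, so that
$N\simeq3\times10^{122}$ and $1+\ln6N\simeq285$. The conditions on $N$ are easily met, since a curvature scale
of $10^{-2}$ eV corresponds to $x\sim10^{61}$. Even for $K=10^3$, the right side of (\ref{main}) is only about
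$10^{-117}N$.

A new heavy particle, or one more order in the loop expansion, has three effects. It changes $\rho$, which is
absent from (\ref{main}). It changes $\mpl$, which is the measured Planck mass. And it changes $r$, whose entire
influence is bounded by the right side of (\ref{main}). The number $N$ has to be large, just as the graviton mass
in \cite{G} has to be small, but it cancels against nothing. A one percent change of $N$ changes $H^2$ by one percent.

The leading value can be checked directly in Lorentzian signature. Put $L=-\rho+\alpha\,{\cal G}$ in (\ref{S}), with
$\alpha=-N/64\pi^2$, which is the continuation of the term $N$. The density ${\cal G}$ does not contribute to
$\delta S$ for variations of compact support, but it does contribute to $\bar S$. On de Sitter space
${\cal G}=24H^4$, and (\ref{var}) becomes
\beq
3\mpl^2H^2=\rho+\bar S=6\mpl^2H^2+24\,\alpha H^4\,.
\label{check}
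\eeq
The nonzero root is $H^2=-\mpl^2/8\alpha=8\pi^2\mpl^2/N$, in agreement with (\ref{main}). So even under the original
rules of \cite{G}, a Gauss--Bonnet term gives a de Sitter solution without massive gravity. The classical equation
also allows $H=0$; the sum over copies selects the other root. The relation between $\alpha$ and $H$ is the one built
into the MacDowell--Mansouri action \cite{MM}. Here it is reached dynamically, for any $\rho$.

The argument extends to matter with $J$ perturbative vacua, each obeying (\ref{r}) and (\ref{K}) with its own $\rho_j$
and Planck mass. Then $w=\sum_jw_j$ and $z=\sum_jz_j$, and eqs.~(\ref{star})--(\ref{derived}) follow as before.
Convergence of $z(\lambda_*)$ requires $\rho_j+\lambda_*>0$ for every $j$, so all these vacua have positive energy.
Moreover, $z(\lambda_*)=1$ implies that every $z_j\le1$, and that some $z_j\ge1/J$. Each $z_j$ increases with $s_j$.
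Applying (\ref{sstar}) once with $N$ and once with $N-\ln J$, assumed to satisfy the same conditions, we find
\beq
N-\ln J-\Delta\;\le\;\max_j s_j\;\le\;N+\Delta\,.
\label{many}
\eeq
The least curved vacuum thus has the same small curvature as before, provided $\ln J\ll N$. No assumption about
transitions between the vacua is needed.

\vskip 0.2cm

{\it 8. Conclusions and outlook:} The action (\ref{A}) follows from a sum over copies of an ordinary quantum theory,
with one Planck constant. In this form it removes the vacuum energy of both matter and graviton loops, and leaves our
universe with local equations and no new fields. The remaining curvature is positive and is given by (\ref{main}).

Several things have not been achieved. The size of $N$ is not explained. The constraint that ties the copies together
is global, which is how Weinberg's theorem \cite{Weinberg} is avoided, and we have not derived it from a local theory.
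With several vacua, we must live in the lowest one, or in one practically degenerate with it.

Also, rule (b) is a perturbative definition. Any other closed Einstein manifold would contribute $e^{\kappa x}$ in place
of $e^x$, where $\kappa=R\sqrt{V/384\pi^2}$. Bishop's volume comparison theorem \cite{Bishop} gives $R^2V<384\pi^2$ for
every such manifold with $R>0$. Hence $\kappa<1$, and each of these saddles is exponentially suppressed. This does not
control the sum over all topologies \cite{Carlip}. If wormholes could join many spheres within a single copy, the cost
$N$ would be paid only once. The invariance of (\ref{B}) would survive, but (\ref{main}) would not.

We end with three comments on the literature.

Vacuum energy sequestering \cite{KP}, in the form given in \cite{KPloops}, is the closest earlier treatment of graviton
loops, and it also uses the Gauss--Bonnet term. There its coefficient $\theta$ is a variable, and the global constraints
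give $\langle{\cal G}\rangle=-\mu^4\hat c\,\hat\sigma'(\theta)/[c\,\sigma'(\Lambda/\mu^4)]$. In the notation of that paper,
$c$ and $\hat c$ are fluxes, $\sigma$ and $\hat\sigma$ are nonlinear functions, $\mu$ is a scale near the cutoff, and
$\Lambda$ is the counterterm that absorbs the vacuum energy. A shift $\delta\rho$ therefore generically changes the residual
curvature by a relative amount $\delta\rho/\mu^4$, which is of order one for loops at the cutoff. The constraint fixes only
the square of the residual constant, and involves the average of the squared Weyl tensor over our history. In the present
work the dependence on $\rho$ is absent, the sign is determined, and our history does not enter. On the other hand, the
action of \cite{KPloops} is manifestly local and Lorentzian, and (\ref{Z}) is not.

The condition $z(\lambda_*)=1$ is a quantum version of the constraint of Carroll and Remmen \cite{CR} that the action vanish,
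which in its original form is spoiled by loops \cite{Etude}. Khoury, Muntz and Padilla \cite{KMP} obtain such a constraint
from the lapse of a fifth dimension whose slices act as independent universes. Their lapse multiplies the matter effective
action, much as our $n$ multiplies $\Gamma$. They expect the protection to extend to graviton loops but do not include them,
and their maximally symmetric vacuum is flat. It would be interesting to see whether their construction can give (\ref{Z}) a
local origin, and whether the effect in (\ref{check}) operates there.

Sums over large spheres with a common cosmological constant go back to Coleman, following Baum and Hawking \cite{BHC}. There
the spheres are unlabeled and the sum is $e^{z}$, which is singular only at $\eps=0$ and drives the constant to zero. In
(\ref{Z}) the sum is geometric, and the volume constraint selects its pole at $\eps_*>0$. The left side of (\ref{main})
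compares the de Sitter entropy with $N$. That this entropy should be regarded as an input of the theory was advocated by
Banks \cite{Banks}; the sum over copies realizes this within effective field theory.

\begin{thebibliography}{99}

\bibitem{G} G.~Gabadadze, ``The Big Constant Out, The Small Constant In,''
Phys.\ Lett.\ B {\bf 739}, 263 (2014) [arXiv:1406.6701].

\bibitem{Tseytlin} A.~A.~Tseytlin, Phys.\ Rev.\ Lett.\ {\bf 66}, 545 (1991).

\bibitem{Linde} A.~D.~Linde, Phys.\ Lett.\ B {\bf 200}, 272 (1988).

\bibitem{Etude} G.~D'Amico, N.~Kaloper, A.~Padilla, D.~Stefanyszyn, A.~Westphal and G.~Zahariade,
JHEP {\bf 09}, 074 (2017) [arXiv:1705.08950], Sections 2 and 3.

\bibitem{GY} G.~Gabadadze and S.~Yu, Phys.\ Rev.\ D {\bf 94}, 104059 (2016) [arXiv:1510.07943];
Phys.\ Rev.\ D {\bf 98}, 024047 (2018) [arXiv:1611.05833];
S.~Yu, ``Theory and Cosmology of Biverse Volume-Normalized Gravity,'' arXiv:2610.35384.

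\bibitem{dRGT} C.~de Rham, G.~Gabadadze and A.~J.~Tolley, Phys.\ Rev.\ Lett.\ {\bf 106}, 231101 (2011).

\bibitem{KPloops} N.~Kaloper and A.~Padilla, Phys.\ Rev.\ Lett.\ {\bf 118}, 061303 (2017)
[arXiv:1606.04958], eqs.~(11)--(13).

\bibitem{KMP} J.~Khoury, B.~Muntz and A.~Padilla, ``A Lapse in the Cosmological Constant Problem,''
arXiv:2604.08659; ``A Lapse in the Cosmological Constant Problem with Bulk Dynamics,'' arXiv:2608.12460.

\bibitem{GHP} G.~W.~Gibbons, S.~W.~Hawking and M.~J.~Perry, Nucl.\ Phys.\ B {\bf 138}, 141 (1978).

\bibitem{Polchinski} J.~Polchinski, Phys.\ Lett.\ B {\bf 219}, 251 (1989).

\bibitem{fixedV} S.~W.~Hawking, Nucl.\ Phys.\ B {\bf 144}, 349 (1978);
M.~Henneaux and C.~Teitelboim, Phys.\ Lett.\ B {\bf 222}, 195 (1989);
A.~Daughton, J.~Louko and R.~D.~Sorkin, arXiv:gr-qc/9805101;
L.~Smolin, arXiv:0904.4841.

\bibitem{EFT} J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 50}, 3874 (1994);
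C.~P.~Burgess, Living Rev.\ Rel.\ {\bf 7}, 5 (2004).

\bibitem{Falls} K.~Falls, Phys.\ Rev.\ D {\bf 92}, 124057 (2015) [arXiv:1501.05331].

\bibitem{sphere} S.~M.~Christensen and M.~J.~Duff, Nucl.\ Phys.\ B {\bf 170}, 480 (1980);
D.~Anninos, F.~Denef, Y.~T.~A.~Law and Z.~Sun, JHEP {\bf 01}, 088 (2022) [arXiv:2009.12464].

\bibitem{Feller} W.~Feller, {\it An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd ed.\ (Wiley, 1971), Section XI.1.

\bibitem{Takahashi} H.~Takahashi, Proc.\ Phys.-Math.\ Soc.\ Japan {\bf 24}, 60 (1942).

\bibitem{Planck} N.~Aghanim et al.\ (Planck Collaboration), Astron.\ Astrophys.\ {\bf 641}, A6 (2020).

\bibitem{MM} S.~W.~MacDowell and F.~Mansouri, Phys.\ Rev.\ Lett.\ {\bf 38}, 739 (1977).

\bibitem{Weinberg} S.~Weinberg, Rev.\ Mod.\ Phys.\ {\bf 61}, 1 (1989).

\bibitem{Bishop} R.~L.~Bishop and R.~J.~Crittenden, {\it Geometry of Manifolds} (Academic Press, 1964).

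\bibitem{Carlip} S.~Carlip, Phys.\ Rev.\ Lett.\ {\bf 79}, 4071 (1997).

\bibitem{KP} N.~Kaloper and A.~Padilla, Phys.\ Rev.\ Lett.\ {\bf 112}, 091304 (2014);
N.~Kaloper, A.~Padilla, D.~Stefanyszyn and G.~Zahariade, Phys.\ Rev.\ Lett.\ {\bf 116}, 051302 (2016).

\bibitem{CR} S.~M.~Carroll and G.~N.~Remmen, Phys.\ Rev.\ D {\bf 95}, 123504 (2017) [arXiv:1703.09715].

\bibitem{BHC} E.~Baum, Phys.\ Lett.\ B {\bf 133}, 185 (1983);
S.~W.~Hawking, Phys.\ Lett.\ B {\bf 134}, 403 (1984);
S.~Coleman, Nucl.\ Phys.\ B {\bf 310}, 643 (1988).

\bibitem{Banks} T.~Banks, arXiv:hep-th/0007146.

\end{thebibliography}

\end{document}
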